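\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rep}{R}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pdim}{proj.dim}
\DeclareMathOperator{\idim}{inj.dim}
\DeclareMathOperator{\Dim}{\underline{dim}}
\newcommand{\dd}{\underline{d}}
\newcommand{\sss}{\underline{s}}
\newcommand{\Gls}{\mathbf{Gl}_{\underline{s}}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\dbslash}{/\!\!/}

\begin{document}

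\title[Extendable maps, quiver Grassmannians and orbit closures]{Extendable maps, quiver Grassmannians and orbit closures for representation-finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Crawley-Boevey and Sauter on the projective quotient algebra of a representation-finite algebra and its use in desingularizing quiver Grassmannians and orbit closures. We regard this algebra as a ring of maps which extend to a projective module. One computation then gives its homological properties, and one geometric argument gives both desingularizations. The argument also shows that the smooth Grassmannians involved are irreducible, and that orbit closures are desingularized in every characteristic.
\end{abstract}
\maketitle

\section{Introduction}

The submodules of dimension vector $\dd$ in a finite-dimensional $A$-module $M$ form a projective variety, the quiver Grassmannian $\Gr_A\binom{M}{\dd}$, and the degenerations of $M$ form an affine variety, the orbit closure $\overline{\mcO_M}$. Both are often singular. For Dynkin quivers, Cerulli Irelli, Feigin and Reineke desingularized the first \cite{CFR1} and wrote the second as an affine quotient \cite{CFR2}. Crawley-Boevey and Sauter \cite{CS} did this for all representation-finite algebras, and desingularized the orbit closures as well; a different desingularization of these is due to Zwara \cite{Zw2}. Pressland and Sauter later simplified and generalized the tilting theory \cite{PS1}, and extended the geometry to gen-finite modules \cite{PS2}. Here we give a simpler proof of all five theorems stated in the introduction of \cite{CS}.

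As in that paper, $A$ is a basic representation-finite algebra over a field $K$. Let $E$ be the direct sum of the indecomposable $A$-modules, one from each isomorphism class, so that $\Gamma=\End_A(E)^{op}$ is the Auslander algebra. Let $\mcH$ be the homotopy category of two-term complexes $Q\to X$ of finite-dimensional $A$-modules with $Q$ projective and the map onto. If $G$ is its basic additive generator, then $B=\End_{\mcH}(G)^{op}$ is the \emph{projective quotient algebra}. Tilting modules have projective dimension at most one, dually for cotilting modules, and $D=\Hom_K(-,K)$.

\begin{thm}\label{t:tilt}
Up to isomorphism there is exactly one basic tilting $\Gamma$-module $T$ which is generated and cogenerated by a projective-injective module. It is cotilting, and $B\cong\End_\Gamma(T)^{op}$.
\end{thm}

The summand $A\to0$ of $G$ gives an idempotent $e\in B$ with $eBe=A$. The functor $F\mapsto eF$ has right adjoint $r=\Hom_A(eB,-)$, and the \emph{intermediate extension} $c(X)$ of an $A$-module $X$ is the image of the canonical map $Be\otimes_AX\to r(X)$.

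\begin{thm}\label{t:c}
For arbitrary $A$-modules $X$ and $Y$ we have $c(X)\cong DT\otimes_\Gamma\Hom_A(E,X)$, naturally in $X$, and
\[
\Ext^1_B(c(X),c(Y))=0,\qquad \pdim c(X)\le1,\qquad \idim c(X)\le 1.
\]
\end{thm}

For the geometric statements, $K$ is algebraically closed and modules are finite-dimensional. Choose primitive orthogonal idempotents $e_1,\dots,e_m\in B$ with sum $1$ and with $e=e_1+\dots+e_n$. We write dimension vectors for $B$ as $(\dd,\sss)$, where $\dd$ consists of the first $n$ entries. In any quiver Grassmannian, $\mcS_{[N]}$ denotes the locally closed set of submodules isomorphic to $N$. By a \emph{desingularization} we mean a projective birational morphism with smooth source.

\begin{thm}\label{t:gr}
If $N$ is a submodule of $M$, then $\Gr_B\binom{c(M)}{\Dim c(N)}$ is smooth and irreducible, it is equal to $\overline{\mcS_{[c(N)]}}$, and $F\mapsto eF$ makes it a desingularization of $\overline{\mcS_{[N]}}$. In particular, if $\overline{\mcS_{[N_1]}},\dots,\overline{\mcS_{[N_\ell]}}$ are the irreducible components of $\Gr_A\binom{M}{\dd}$, then
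\[
\bigsqcup_{i=1}^{\ell}\overline{\mcS_{[c(N_i)]}}\longrightarrow\Gr_A\binom{M}{\dd}
\]
is a desingularization.
\end{thm}

Now let $(\dd,\sss)=\Dim c(M)$. We write $\Rep_A(\dd)$ and $\Rep_B(\dd,\sss)$ for the representation varieties, with their reduced structure. The group $\Gls$ acts on the latter by base change at the vertices $i>n$.

\begin{thm}\label{t:quot}
In characteristic zero, $e$ induces isomorphisms
\[
\overline{\mcO_{c(M)}}\dbslash\Gls\;\cong\;\Rep_B(\dd,\sss)\dbslash\Gls\;\cong\;\overline{\mcO_M}.
\]
\end{thm}

A $B$-module is \emph{stable} if $e$ annihilates none of its non-zero submodules. Let $\Rep_B(\dd,\sss)^{st}$ be the set of stable points.

\begin{thm}\label{t:orb}
In any characteristic, $\Rep_B(\dd,\sss)^{st}$ is contained in $\overline{\mcO_{c(M)}}$ and has a geometric quotient by $\Gls$, and $e$ induces a desingularization
\[
\bigl(\overline{\mcO_{c(M)}}\cap\Rep_B(\dd,\sss)^{st}\bigr)/\Gls\longrightarrow\overline{\mcO_M}.
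\]
\end{thm}

These are Theorems 1.2--1.6 of \cite{CS}, with two additions. Theorem~\ref{t:orb} is proved in \cite{CS} and \cite{PS2} only in characteristic zero. Also, \cite{CS} shows only that $\overline{\mcS_{[c(N_i)]}}$ is a connected component of its Grassmannian. Whether it is the whole Grassmannian is a question going back to \cite[Remark 7.8]{CFR1}; see \cite[\S1]{KS}, and \cite{PR} for the case of oriented cycles.

There are two simplifications. The first is to view $\mcH$ as a category of submodules of projective modules, whose morphisms are actual module maps. The few lines of Lemma~\ref{l:key} then give the global dimension of $B$, the rigidity of $c(X)$, and its projective and injective dimensions all at once. In \cite{CS} these are proved separately, using three recollements of functor categories, the Nakayama functor and the Auslander-Reiten translate. The second is to obtain Theorem~\ref{t:orb} by restricting Theorem~\ref{t:gr} to an open set. In \cite{CS} it depends on Theorem~\ref{t:quot}, on King's moduli spaces and on a smoothness criterion for module schemes, none of which we need for it.

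Several ingredients are borrowed. The formula for $c$ comes from \cite{CFR1,CS}, and Lemma~\ref{l:key} extends the rigidity computation in those papers. Section~\ref{s:pqa} follows \cite{CS,PS2}. Proving irreducibility by fixing the terms of a projective resolution is a known device for module varieties; see for example \cite{BS}. The description of moduli spaces by submodules of an injective module is due to Reineke \cite{Re} and Fedotov \cite{Fe}. Theorem~\ref{t:quot} needs a theorem of Zwara \cite{Zw1}, which \cite{CS} quotes. Since it carries much of the difficulty, we include a proof, built on ideas of Zwara, Bongartz and Riedtmann.

Apart from elementary algebra and geometry, we quote only three things: basic tilting theory for Theorem~\ref{t:tilt}, the decomposition of infinite-dimensional modules for Theorem~\ref{t:c}, and Weyl's theorem on tensor invariants for Theorem~\ref{t:quot}.

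\section{The category $\mcH$ and extendable maps}

\subsection*{Submodules of projectives}
A \emph{pair} $(L,Q)$ consists of a finite-dimensional projective $A$-module $Q$ and a submodule $L$. We call an $A$-module map $L\to Y$ \emph{extendable} if it is the restriction of a map $Q\to Y$. A morphism of pairs $(L,Q)\to(L',Q')$ is a map $L\to L'$ which is extendable as a map to $Q'$. The extension is not part of the data.

\begin{lem}
Sending $p\colon Q\to X$ to $(\ker p,Q)$ identifies $\mcH$ with the category of pairs.
\end{lem}

\begin{proof}
A chain map from $p\colon Q\to X$ to $p'\colon Q'\to X'$ is determined by its component $t\colon Q\to Q'$, which can be any map taking $\ker p$ into $\ker p'$. It is null-homotopic exactly when $t$ factors through $p$, that is, when $t$ vanishes on $\ker p$.
\end{proof}

For $X$ indecomposable let $P_X\to X$ be a projective cover, with kernel $\Omega_X$. Any surjection from a projective is a direct sum of such covers and of maps $Ae_i\to0$. These summands are pairwise non-isomorphic complexes with local endomorphism rings, and this remains true in $\mcH$ for those which do not become zero. Thus the indecomposable pairs are the $(Ae_i,Ae_i)$ and the $(\Omega_X,P_X)$ with $X$ non-projective. There are as many of them as there are indecomposable $A$-modules, and
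\[
G=(\Omega,P),\qquad \Omega=A\oplus\bigoplus_X\Omega_X,\qquad P=A\oplus\bigoplus_XP_X .
\]
So $B$ is the subalgebra of $\End_A(\Omega)^{op}$ formed by the maps which extend to endomorphisms of $P$, and $e$ is the projection onto $A$.

\subsection*{The intermediate extension functor}
We have $eB=\Hom_A(A,\Omega)=\Omega$. Hence $r(Y)=\Hom_A(\Omega,Y)$, with $B$ acting by precomposition, and $er(Y)=\Hom_A(A,Y)=Y$. By definition, $c(Y)$ is the submodule $BY$ of $r(Y)$. In particular, for a submodule $U\subseteq Y$ we have $c(U)=BU\subseteq c(Y)$.

\begin{lem}\label{l:c}
For any $A$-module $Y$, the module $c(Y)$ consists of the extendable maps $\Omega\to Y$.
\end{lem}

\begin{proof}
The extendable maps form a $B$-submodule containing $Y$. Conversely, since $P$ is finitely generated projective, a map $P\to Y$ is a sum of composites $P\to A\to Y$. The restriction of each first factor to $\Omega$ is an element of $B$, and each second factor is an element of $Y$.
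\end{proof}

Thus $c$ commutes with direct sums, and $c(I)=r(I)$ for $I$ injective. The component of $c(Y)$ at the vertex $(\Omega_X,P_X)$ is
\begin{equation}\label{e:comp}
\Hom_A(P_X,Y)/\Hom_A(X,Y).
\end{equation}

\subsection*{Homological dimensions and rigidity}
For a pair $(L,Q)$ put $h(L,Q)=\Hom_{\mcH}(G,(L,Q))$. This is a projective $B$-module, and composition of maps gives a natural isomorphism
\begin{equation}\label{e:yoneda}
\{\text{extendable maps }L\to Y\}\;\xrightarrow{\ \sim\ }\;\Hom_B(h(L,Q),c(Y)).
\end{equation}
Indeed, both assertions hold for $G$, the second by Lemma~\ref{l:c}, and every pair is a summand of a power of $G$.

\begin{lem}\label{l:key}
Let $X$ and $Y$ be arbitrary $A$-modules and let $F$ be a finite-dimensional submodule of $r(X)$. Then $\pdim F\le1$ and $\Ext^1_B(F,c(Y))=0$.
\end{lem}

\begin{proof}
Generators of $F$ are the components of a map $f\colon\Omega^k\to X$, and $g\mapsto fg$ maps $B^k=h(\Omega^k,P^k)$ onto $F$. Since $fg=0$ if and only if $g$ takes values in $L=\ker f$, we have a projective resolution
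\[
0\to h(L,P^k)\to h(\Omega^k,P^k)\to F\to0 .
\]
By \eqref{e:yoneda}, $\Ext^1_B(F,c(Y))$ is the cokernel of restriction from extendable maps $\Omega^k\to Y$ to extendable maps $L\to Y$. Each of the latter extends to $P^k$, so this cokernel is zero.
\end{proof}

\begin{cor}\label{c:dims}
The algebra $B$ has global dimension at most two, and $\idim c(Y)\le1$ for every $Y$. For finite-dimensional $X$ we have $\pdim c(X)\le1$ and $\Ext^1_B(c(X),c(Y))=0$.
\end{cor}

\begin{proof}
A left ideal $J$ of $B$ is a submodule of $r(\Omega)$. Hence $\pdim B/J\le2$ and $\Ext_B^2(B/J,c(Y))=\Ext^1_B(J,c(Y))=0$, which proves the first two claims. For the others take $F=c(X)$.
\end{proof}

\section{The projective quotient algebra}\label{s:pqa}

We use the following facts about finite-dimensional modules, and their duals for cotilting modules; see \cite{Bo1,HR}.
\begin{itemize}
\item[(a)] A basic module $C$ with $\pdim C\le 1$ and $\Ext^1(C,C)=0$ is tilting if it has as many indecomposable summands as there are simple modules.
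\item[(b)] If $C$ is a tilting $B$-module and $\Gamma=\End_B(C)^{op}$, then $C$ is a tilting right $\Gamma$-module with endomorphism ring $B$.
\item[(c)] A basic tilting module $T$ is determined by the class $\Gen T$ of modules it generates, and it has every indecomposable projective-injective module as a summand.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:tilt}]
A map $c(X)\to c(Y)$ is determined by its restriction to the generating subspace $X=ec(X)$, so $c$ is fully faithful. Therefore $C=c(E)$ is basic, $\End_B(C)^{op}=\Gamma$, and $C$ has as many indecomposable summands as $G$. It is tilting and cotilting by Corollary~\ref{c:dims} and (a). By (b), $T=DC$ is a tilting and cotilting $\Gamma$-module with $\End_\Gamma(T)^{op}\cong B$, and it is basic because $B$ is.

The right $\Gamma$-module $E$ is projective-injective, since $E=\Hom_A(A,E)$ and $DE=\Hom_A(E,DA)$. By Lemma~\ref{l:c} there are $\Gamma$-maps
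\[
\Hom_A(P,E)\twoheadrightarrow C\hookrightarrow\Hom_K(\Omega,E),
\]
whose outer terms are summands of powers of $E$. So $DE$ generates and cogenerates $T$. Finally, by (c), any tilting module generated by a projective-injective generates the same class as the projective-injectives do. This gives uniqueness, again by (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:c}]
Over a representation-finite algebra every module is a direct sum of finite-dimensional ones \cite{Au}. Since $c$ commutes with direct sums, Corollary~\ref{c:dims} therefore holds for all $X$. Composition gives a natural map $C\otimes_\Gamma\Hom_A(E,X)\to c(X)$, where $C=DT$. It is bijective for $X=E$, and hence for all direct sums of summands of $E$.
\end{proof}

\section{Grassmannians and representation varieties}

From now on $K$ is algebraically closed, modules are finite-dimensional, and $[X,Y]=\dim\Hom(X,Y)$. We prove three general results. The last two are used only for Theorem~\ref{t:quot}.

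\subsection*{Smooth irreducible Grassmannians}

\begin{pro}\label{p:smooth}
Let $\Lambda$ be a basic finite-dimensional algebra of finite global dimension, let $F_0\subseteq H$ be $\Lambda$-modules with $\Ext^1(F_0,F_0)=0$, and let $\mcY=\Gr_\Lambda\binom{H}{\Dim F_0}$. Suppose that $\pdim F\le1$ and $\Ext^1(F,H)=0$ for all $F\in\mcY$. Then $\mcY$ is irreducible and smooth, even as a scheme, and $\mcS_{[F_0]}$ is dense in it.
\end{pro}

\begin{proof}
Fix a free module $P_0$ large enough to map onto every $F\in\mcY$. The kernels of these surjections are projective and have the same dimension vector. As the global dimension is finite, the dimension vectors of the indecomposable projectives generate the lattice of dimension vectors, so form a basis of it. Hence the kernels are all isomorphic to one module $P_1$, and each $F\in\mcY$ has a resolution
\begin{equation}\label{e:res}
0\to P_1\to P_0\to F\to0 .
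\end{equation}

Let $\Phi$ be the open subset of $\Hom(P_1,P_0)$ consisting of the injective maps $\varphi$ for which $\Hom(\varphi,H)$ is onto. The pairs $(\varphi,\psi)\in\Phi\times\Hom(P_0,H)$ with $\psi\varphi=0$ form a vector bundle over $\Phi$, so an irreducible variety. On the open subset where $\ker\psi=\im\varphi$, the assignment $(\varphi,\psi)\mapsto\im\psi$ is a morphism to $\mcY$. It is onto, by \eqref{e:res} and the vanishing of $\Ext^1(F,H)$. Thus $\mcY$ is irreducible.

The tangent space to the scheme $\mcY$ at $F$ is $\Hom_\Lambda(F,H/F)$: a first-order deformation of the subspace $F$ is given by a linear map $F\to H/F$, and is a submodule exactly when this map is $\Lambda$-linear. Since $\pdim F\le 1$, the group $\Ext^1(F,H/F)$ is a quotient of $\Ext^1(F,H)=0$. By \eqref{e:res} the tangent space therefore has dimension
\[
t=[P_0,H/F]-[P_1,H/F],
\]
which does not depend on $F$. On the other hand, the variety of embeddings $F_0\to H$ maps onto $\mcS_{[F_0]}$ with fibres isomorphic to $\operatorname{Aut}(F_0)$. Using $\Ext^1(F_0,F_0)=0$ we get
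\[
\dim\mcS_{[F_0]}=[F_0,H]-[F_0,F_0]=[F_0,H/F_0]=t .
\]
So $t\le\dim\mcY\le t$, which gives both smoothness and density.
\end{proof}

\subsection*{Invariants}
Weyl's theorem \cite{We} says that in characteristic zero the $\mathrm{GL}(V)$-invariants in $V^{\otimes p}\otimes(V^*)^{\otimes q}$ vanish unless $p=q$, and are then spanned by the tensors obtained by matching the factors $V$ with the factors $V^*$ and placing the identity tensor $\sum_lu_l\otimes u_l^*$ in each matched pair. Here $(u_l)$ is a basis of $V$. We apply it in the manner of Procesi \cite{Pr}.

\begin{lem}\label{l:fft}
In characteristic zero, if $Z$ is a closed $\Gls$-stable subvariety of $\Rep_B(\dd,\sss)$, then the map $K[\Rep_A(\dd)]\to K[Z]^{\Gls}$ induced by $e$ is onto.
\end{lem}

\begin{proof}
Let $V_1,\dots,V_m$ be the spaces at the vertices. For elements $b_t\in e_{j_t}Be_{i_t}$, $1\le t\le k$, there is an equivariant linear map
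\[
\bigotimes_t(V_{j_t}^*\otimes V_{i_t})\to K[Z],\qquad
\bigotimes_t(\xi_t\otimes v_t)\mapsto\Bigl(y\mapsto\prod_t\xi_t(y(b_t)v_t)\Bigr).
\]
The images of these maps span $K[Z]$. As $\Gls$ is linearly reductive, the images of the invariant tensors span $K[Z]^{\Gls}$. Apply Weyl's theorem to each $V_i$ with $i>n$. The effect of an identity tensor is to compose two operators or to take a trace:
\[
\sum_l\xi(y(b)u_l)\,u_l^*(y(b')v)=\xi(y(bb')v),\qquad
\sum_lu_l^*(y(b)u_l)=\tr y(b).
\]
The unmatched factors belong to vertices $i\le n$. So every invariant is a polynomial in traces $\tr y(b)$ and in matrix entries of $y(a)$ with $a\in eBe$. The traces are constant, since they depend only on the composition factors.
\end{proof}

\subsection*{Degenerations}
The proof of the following lemma is an argument of Bongartz; see \cite{Bo2,Bo3}.

\begin{lem}\label{l:bong}
If $[X,W']\le[X,W]$ for all $A$-modules $X$, with equality for $X=W$, then $W'\cong W$.
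\end{lem}

\begin{proof}
Equality holds for all summands of $W$, so the hypotheses survive the removal of a common summand. Assume then that $W$ and $W'$ have no non-zero common summand. Let $f\colon W'\to W^k$ be given by a basis of $\Hom(W',W)$, and let $X$ be its cokernel. For any $Y$ the map $\Hom(f,Y)$ has rank $k[W,Y]-[X,Y]$, and it is onto for $Y=W$. Hence $\Hom(f,W')$ has rank
\[
k[W,W']-[X,W']\;\ge\;k[W,W]-[X,W]\;=\;[W',W]\;\ge\;[W',W'].
\]
So it is onto, and $f$ is a split monomorphism. This forces $W'=0$, and then $[W,W]=[W,W']=0$.
\end{proof}

\begin{thm}[Zwara \cite{Zw1}]\label{t:zw}
If $M,N\in\Rep_A(\dd)$ and $[X,M]\le[X,N]$ for all $X$, then $N\in\overline{\mcO_M}$.
\end{thm}

\begin{proof}
The vertices of $\Gamma$ are the indecomposable $A$-modules $X$, and the component of $\Hom_A(E,N)$ at $X$ is $\Hom_A(X,N)$. Choose a $\Gamma$-submodule $F\subseteq\Hom_A(E,N)$ which is minimal subject to $\dim F_X\ge[X,M]$ for all $X$. Its projective cover $\Hom_A(E,W)\to F$ is induced by a map $g\colon W\to N$. With $U=\ker g$ we have
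\[
[X,W]-[X,U]=\dim F_X\ge[X,M].
\]
If $X$ is a summand of $W$, then $F$ has a submodule of codimension one which differs from it only at $X$, so equality holds by minimality. Lemma~\ref{l:bong} now gives $W\cong U\oplus M$. By dimensions $g$ is onto, so there is an exact sequence
\[
0\to U\xrightarrow{(a,b)}U\oplus M\to N\to0 .
\]

We finish as in Riedtmann \cite{Ri}. A complement to the image of $(a,b)$, graded by the vertices, is also a complement to the image of $(a+t\cdot1_U,b)$ for $t$ in an open neighbourhood of $0\in K$. The cokernels thus define a morphism from this neighbourhood to $\Rep_A(\dd)$. The cokernel is $N$ for $t=0$. It is isomorphic to $M$ whenever $a+t\cdot 1_U$ is invertible, so for all but finitely many $t$.
\end{proof}

\section{Geometric applications}

\subsection*{Desingularization of quiver Grassmannians}

\begin{proof}[Proof of Theorem~\ref{t:gr}]
By Lemma~\ref{l:key} and Corollary~\ref{c:dims}, Proposition~\ref{p:smooth} applies to the $B$-modules $c(N)\subseteq c(M)$. So $\mcY=\Gr_B\binom{c(M)}{\Dim c(N)}$ is smooth and irreducible, and equals $\overline{\mcS_{[c(N)]}}$.

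Consider the projective morphism $\pi\colon\mcY\to\Gr_A\binom{M}{\Dim N}$ given by $F\mapsto eF$. If $U=eF$ is isomorphic to $N$, then $F$ contains $BU=c(U)\cong c(N)$, so $F=BU$ by dimensions. Hence $\pi^{-1}(\mcS_{[N]})=\mcS_{[c(N)]}$, and $\pi$ maps this set bijectively to $\mcS_{[N]}$ with inverse $U\mapsto BU$. The inverse is a morphism, because $BU$ is the image of the map $B\otimes_KU\to c(M)$, whose rank is constant on $\mcS_{[N]}$. Thus $\pi$ has image $\overline{\mcS_{[N]}}$ and is an isomorphism over the dense open subset $\mcS_{[N]}$.

For the last assertion, the disjoint union of these maps is an isomorphism over the set of points which lie in some $\mcS_{[N_i]}$ and in no other component. This set and its preimage are open and dense.
\end{proof}

\subsection*{Orbit closures as affine quotients}

\begin{proof}[Proof of Theorem~\ref{t:quot}]
Let $Z$ be either $\Rep_B(\dd,\sss)$ or $\overline{\mcO_{c(M)}}$. Take $F\in Z$ and put $N=eF$. The image of the adjunction map $F\to r(N)$ contains $BN=c(N)$, so $\Dim c(N)\le\Dim F=\Dim c(M)$. Now $[Q,N]=[Q,M]$ for $Q$ projective, so \eqref{e:comp} gives $[X,M]\le[X,N]$ for all $X$. By Theorem~\ref{t:zw},
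\[
\mcO_M\subseteq e(Z)\subseteq\overline{\mcO_M}.
\]
Therefore the surjection $K[\Rep_A(\dd)]\to K[Z]^{\Gls}$ of Lemma~\ref{l:fft} has as its kernel the ideal of $\overline{\mcO_M}$.
\end{proof}

\subsection*{Desingularization of orbit closures}

\begin{proof}[Proof of Theorem~\ref{t:orb}]
Let $V$ and $V\oplus V'$ be the graded vector spaces underlying the points of $\Rep_A(\dd)$ and $\Rep_B(\dd,\sss)$. Let $S$ be the span of $e_1,\dots,e_n$, put $I=\Hom_S(A,V)$, and let $\varepsilon\colon I\to V$ be evaluation at $1$. Composition with $\varepsilon$ gives $\Hom_A(-,I)\cong\Hom_S(-,V)$. In particular $I$ is injective, so $c(I)=r(I)=\Hom_S(eB,V)$.

For $x\in\Rep_A(\dd)$, the formula $j_x(v)(a)=x(a)v$ defines the unique $A$-map $j_x\colon V\to I$ with $\varepsilon j_x=1$. The morphism $x\mapsto\im j_x$ identifies $\Rep_A(\dd)$ with the open set $\mcU\subseteq\Gr_A\binom{I}{\dd}$ of submodules on which $\varepsilon$ is bijective. Its inverse transports the module structure along $\varepsilon$. Under this identification $\mcO_M=\mcU\cap\mcS_{[M]}$. Applying Theorem~\ref{t:gr} to $M\subseteq I$ and restricting to $\mcU$, we obtain a desingularization
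\[
\pi\colon\mcY^\circ=\Bigl\{F\in\Gr_B\tbinom{c(I)}{\dd,\,\sss}: eF\in\mcU\Bigr\}\longrightarrow\overline{\mcO_M}.
\]

It remains to identify $\mcY^\circ$ with the quotient in the statement. Let $\widetilde{\mcY}$ be the variety of points $F\in\mcY^\circ$ equipped with a basis of $e_iF$ for each $i>n$. It is a Zariski locally trivial principal $\Gls$-bundle over $\mcY^\circ$.

For $y\in\Rep_B(\dd,\sss)$, the formula $j_y(v)(b)=y(b)v$, for $b\in eB$, defines the unique $B$-map $j_y\colon V\oplus V'\to r(I)$ extending $j_{e(y)}$. Its kernel is annihilated by $e$, and $r(I)$ is stable by adjunction, so $j_y$ is injective exactly when $y$ is stable. A stable $y$ thus gives a point of $\widetilde{\mcY}$, namely $\im j_y$ with the images of the standard basis vectors of $V'$. Conversely, at a point of $\widetilde{\mcY}$, the map $\varepsilon$ and the chosen bases identify $F$ with $V\oplus V'$. This gives a point $y$, and by uniqueness $j_y$ is the inclusion of $F$. These constructions are mutually inverse equivariant morphisms.

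So $\Rep_B(\dd,\sss)^{st}\cong\widetilde{\mcY}$ has geometric quotient $\mcY^\circ$, and $\pi$ is the map induced by $e$. Finally, $\mcO_{c(M)}$ is the preimage in this bundle of the dense open set $\mcY^\circ\cap\mcS_{[c(M)]}$, so it is dense in $\Rep_B(\dd,\sss)^{st}$.
\end{proof}

\section{Examples}

We indicate how two known cases look in terms of extendable maps.

\subsection*{Determinantal varieties}
Let $A$ be the path algebra of $1\to2$. The only new vertex of $B$ is the pair $(Ae_2,Ae_1)$, and $B$ is the path algebra of $1\to3\to2$. For a representation $f\colon M_1\to M_2$, the extendable maps $Ae_2\to M$ form the subspace $\im f$ of $M_2$. So $c(M)$ is $M_1\to\im f\to M_2$. A $B$-module is stable when its second map is injective. Theorem~\ref{t:orb} gives the usual desingularization of the matrices $x$ of rank at most $\operatorname{rank}f$, by pairs $(x,W)$ with $\im x\subseteq W\subseteq M_2$ and $\dim W=\operatorname{rank}f$.

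\subsection*{Self-injective algebras}
If $A$ is self-injective, then every module embeds in a projective and every map to a projective is extendable. Hence $(L,Q)\mapsto L$ is an equivalence from $\mcH$ to the category of finite-dimensional $A$-modules, and $B\cong\Gamma$, as observed in \cite{CS}.

\end{document}
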